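\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rk}{\operatorname{rk}}

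\begin{document}

\title[Support varieties for non-restricted representations]{Differentiating the Harish-Chandra homomorphism and support varieties for non-restricted representations of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 17B56; Secondary 17B50, 20G10}

\begin{abstract}
An irreducible module $M$ for the De Concini--Kac quantum group at a root of unity determines an element $g$ of the corresponding complex group. When $M$ has regular Harish-Chandra parameter and $g$ is regular in some Levi subgroup, its support variety is shown to be the full nilpotent cone of the centralizer of $g$. In type $A$ this covers every conjugacy class. For the remaining classes the problem is reduced to those which meet no proper Levi subgroup. No character formula is used, so the method also applies to modular Lie algebras in small characteristic. There it further determines the support variety of every rational module on which the Casimir operator is diagonalizable.
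\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group with Lie algebra $\g$ and nilpotent cone $\sN$, and let $\zeta$ be a primitive $\ell$-th root of unity. For $\ell$ larger than the Coxeter number, the cohomology ring of the small quantum group $u_\zeta(\g)$ is $\C[\sN]$ \cite{GK}, so its modules have support varieties in $\sN$. Those of the Weyl modules were found by Ostrik \cite{Ost}, and those of the irreducible modules by Drupieski, Nakano and Parshall \cite{DNP}. The second calculation rests on Lusztig's character formula and on the positivity of Kazhdan--Lusztig polynomials.

The small quantum group is one member of a family. The De Concini--Kac algebra $U=U_\zeta(\g)$ is finite over a central subalgebra $Z_0$, and each irreducible $U$-module $M$ is a module for one of the fibers $U_\chi$, $\chi\in\Spec Z_0$. The point $\chi$ determines an element $g\in G$ \cite{DKP}, and the small quantum group lies over $g=1$. The module $M$ again has a support variety $\sV(M)\subseteq\g$, whose dimension is the complexity of $M$ over $U_\chi$.

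This paper calculates these varieties away from $g=1$. The main result, Theorem \ref{main}, states that
\[
\sV(M)=\sN\cap\g_g
\]
whenever $M$ has regular Harish-Chandra parameter and $g$ is a regular element of some Levi subgroup. Here $\g_g$ is the centralizer of $g$ in $\g$. The condition on $g$ holds for all semisimple elements and all regular elements, and for all elements if $G=SL_n$. For arbitrary $g$, Theorem \ref{induction} bounds $\dim\sV(M)$ from below in terms of any Levi subgroup containing $g$. The calculation is not complete for all irreducible modules; the cases left open are listed in Remark \ref{open}.

A point of $\sV(M)$ is the differential of an element $f\in Z_0$ such that $M$ has infinite projective dimension over $U/fU$. The idea of the proof is to let $f$ vary in the whole center. An element of $Z_0$ with non-zero semisimple differential is never of this kind. However, it can be corrected by a Casimir element so that its image under the Harish-Chandra homomorphism has vanishing differential, and the corrected element is then detected on the top graded piece of $M$. Letting the correction tend to zero produces nilpotent points of $\sV(M)$. Section \ref{sec:HC} sets up this mechanism, and Section \ref{sec:quantum} applies it to $U$.

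Section \ref{sec:modular} treats Lie algebras in characteristic $p$. Support varieties for modules with $p$-character $\chi$ were introduced by Friedlander and Parshall \cite{FP}. Premet showed that they lie in the centralizer of $\chi$, and determined their union \cite{Pr1,Pr2}. Theorem \ref{modular} gives the variety of each individual irreducible module with regular parameter when $\chi$ has standard Levi form. For $\chi=0$, Theorem \ref{casimir} covers all blocks and all rational modules on which the Casimir operator is diagonalizable. For irreducible modules this was obtained in \cite[Theorem 4.1]{DNP} assuming Lusztig's character formula, an assumption which can fail for primes exponentially large in the rank \cite{W}.

Several of the tools are borrowed. The description of supports by hypersurfaces goes back to Shamash, Eisenbud, Avramov and Buchweitz \cite{Sh,E,AB}. It was brought to quantum groups by Negron and Pevtsova \cite{NP}, and Coulembier \cite{Cou} recently used it to compare the supports for a small quantum group and its Levi subalgebras. Computing the action of the center on nilpotent homology is the method of Casselman and Osborne \cite{CO}. The degeneration of semisimple orbits to nilpotent ones is familiar from the work of Borho and Kraft \cite{BK}.

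\bigskip
\begin{center}{\bf Notation and standing assumptions}\end{center}

\begin{enumerate}
\item $k$: an algebraically closed field. In Section \ref{sec:quantum}, $k=\C$. In Section \ref{sec:modular}, $k$ has odd characteristic $p$, very good for $G$.
\item $G$: a simple, simply connected group over $k$, with maximal torus $T$ and opposite Borel subgroups $B^\pm\supset T$. Put $\g=\Lie G$ and $\fh=\Lie T$.
\item $\Phi,\Pi,W,\rho,\varpi_\alpha$: the roots, simple roots, Weyl group, Weyl weight and fundamental weights.
\item $\Phi_I,W_I,L_I,\fu_I$ for $I\subseteq\Pi$: the corresponding root subsystem, Weyl group, Levi subgroup and parabolic nilradical.
\item $(\cdot,\cdot)$: a non-degenerate invariant symmetric form on $\g$.
\item $\nabla F(g)\in\g$: the gradient at $g$ of a function $F$ on $G$, formed using left translation and $(\cdot,\cdot)$. The same notation is used on $\g$, on Levi subgroups and on their Lie algebras.
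\item $C_g$, $\g_g=\Lie C_g$: the connected centralizer of an element $g$ of $G$ or $\g$, and its Lie algebra.
\item $g$ has \emph{Levi type} if it is a regular element of some Levi subgroup (respectively, Levi subalgebra).
\end{enumerate}

If $H\subseteq G$ is closed and connected, then $\sN\cap\Lie H$ is the inverse image of the nilpotent cone of the reductive quotient of $H$. Hence \cite[\S6]{Jan2}
\begin{equation}\label{nilcone}
\sN\cap\Lie H\ \text{ is irreducible of dimension }\ \dim H-\rk H.
\end{equation}

\section{Differentiating the Harish-Chandra homomorphism}\label{sec:HC}

Call an infinite-dimensional $k$-algebra $A$ \emph{admissible} if it is a domain of finite global dimension and is a finite module over a finitely generated central subalgebra. Let $Z$ be any such subalgebra; the full center is one. Let $M\neq0$ be a finite-dimensional $A$-module killed by a maximal ideal $\fn$ of $Z$. Hats denote $\fn$-adic completions, and $df\in\fn/\fn^2$ is the class of $f\in\hat\fn$. If $0\ne f\in\fn$, then $f$ is not a zero divisor on $\hat A$, and $\pd_{A/fA}M=\pd_{\hat A/f\hat A}M$.

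The first lemma is essentially known (cf.\ \cite{AB,NP}). We include the proof because $Z$ will not be smooth.

\begin{lem}\label{sigma}
There is a unique closed cone $\Sigma_Z(M)\subseteq\fn/\fn^2$ such that, for every $f\in\hat\fn$ which is not a zero divisor on $\hat A$,
\[
\pd_{\hat A/f\hat A}M=\infty\iff df\in\Sigma_Z(M).
\]
It contains $0$. If $f\in\fn$ and $\partial(f)\in Z\setminus\fn$ for some derivation $\partial$ of $A$, then $df\notin\Sigma_Z(M)$.
\end{lem}

\begin{proof}
Let $P$ be a bounded resolution of $M$ by finitely generated projective $A$-modules, and let $f_1,\dots,f_r\in\fn$ lift a basis of $\fn/\fn^2$. We use the construction of \cite[Theorems 7.1 and 7.2]{E}, which needs only that the $f_i$ are central. It provides a system of higher homotopies. This is a polynomial $D(y)=\sum_{a\in\mathbb N^r}y^aD_a$, where $D_a$ is an endomorphism of $P$ of degree $2|a|-1$, $D_0$ is the differential, and $D(y)^2=\sum y_if_i$.

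Write $f=\sum z_if_i$ with $z_i\in\hat Z$. Substituting $y=z$ gives a system of higher homotopies for $f$. By the same construction, $M$ has a projective resolution over $\hat A/f\hat A$ which in large degrees is the $2$-periodic complex $(\hat P/f\hat P,D(z))$.

Let $S$ be the sum of the irreducible $A/\fn A$-modules. The projective dimension of $M$ over $\hat A/f\hat A$ is finite if and only if $\Ext^i(M,S)=0$ for $i\gg0$. This holds if and only if the periodic complex $(\Hom_A(P,S),D(c)^*)$ is exact, where $c_i\in k$ is the residue of $z_i$. Now $c$ is the coordinate vector of $df$, and failure of exactness is a closed condition on $c$. This defines $\Sigma_Z(M)$. Every class in $\fn/\fn^2$ has a non-zero representative, so the set is unique and is stable under non-zero scalars. For $c=0$ the cohomology is $\Ext_A^\bullet(M,S)\neq0$.

For the last assertion, let $D$ be the sum of a system of higher homotopies for $f$ alone, so that $D^2=f$ on $P$. As $P$ is projective, it has a $k$-linear endomorphism $\delta$ of degree zero with $\delta(av)=\partial(a)v+a\delta(v)$. Then $D'=[\delta,D]$ is $A$-linear, and $D'D+DD'=\partial(f)$. This acts invertibly on $\Hom_A(P,S)$, so the periodic complex is exact.
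\end{proof}

If $A$ is also finite over a finitely generated subalgebra $Z'\subseteq Z$, then $\Sigma_{Z'}(M)$ is the inverse image of $\Sigma_Z(M)$ under the map of cotangent spaces. Suppose that $A$ is free over a smooth such subalgebra $Z_0$, and put $\fm=\fn\cap Z_0$. The \emph{support variety} of $M$ is
\[
\sV(M):=\Sigma_{Z_0}(M)\subseteq\fm/\fm^2 .
\]
This is the usual cohomological support. Indeed, in this case the $f_i$ form a regular sequence on $\hat A$, and $\Ext^\bullet_{A/\fm A}(M,S)$ is the cohomology of $(\Hom_A(P,S)\otimes k[y],D(y)^*)$. It is a finite $k[y]$-module with support $\sV(M)$; see \cite{AB,NP}. In particular, $\dim\sV(M)$ is the complexity of $M$ over $A/\fm A$.

Now suppose that $A$ is $\Z$-graded and has a graded subalgebra $Q=\bigoplus_{i\le0}Q_i$ such that
\begin{enumerate}
\item[(a)] $B:=Q_0$ is admissible;
\item[(b)] $A$ is a free left $Q$-module, with a basis consisting of $1$ and homogeneous elements of positive degree.
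\end{enumerate}
Then $A_0=B\oplus\sum_{i>0}Q_{-i}A_i$. The projection $\gamma:A_0\to B$ is $B$-bilinear. On central elements of degree zero it is an algebra homomorphism to the center $Z(B)$, the \emph{Harish-Chandra homomorphism}.

Assume that $M$ is graded, with the grading shifted so that its top non-zero piece is $M_0$. Each $f\in A_0$ acts on $M_0$ as $\gamma(f)$. It follows that $M_0$ is an irreducible $B$-module if $M$ is irreducible. In any case, assume that $M_0$ is killed by a maximal ideal $\fn_B$ of $Z(B)$, so that $\gamma(\fn\cap A_0)\subseteq\fn_B$. Assume also that $\gamma(\fn\cap A_0)\ne0$; this will be evident in the applications.

\begin{thm}\label{top}
Let $f\in\fn$ have degree zero. If $d\gamma(f)\in\Sigma_{Z(B)}(M_0)$, then $df\in\Sigma_Z(M)$. In particular, this conclusion holds whenever $d\gamma(f)=0$.
\end{thm}

\begin{proof}
After adding to $f$ the square of an element of $\fn\cap A_0$ if necessary, we may assume that $\gamma(f)\ne0$. Put $\bar A=A/fA$ and $\bar B=B/\gamma(f)B$. Supposing that $\pd_{\bar A}M<\infty$, we must show that $\pd_{\bar B}M_0<\infty$.

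Let $X=B\otimes_QA$, a graded $(B,A)$-bimodule. By (b), each graded piece of $X$ is free over $B$. Right multiplication by $f$ on $X$ equals left multiplication by $\gamma(f)$, and so is injective. Put $\bar X=X/Xf$. Change of rings gives graded isomorphisms
\[
\Tor_i^{\bar A}(\bar X,M)\cong\Tor_i^A(X,M)\cong\Tor_i^Q(B,M).
\]
Since $Q$ and $M$ lie in degrees $\le0$, the module $M$ has a graded free resolution $F$ over $Q$ lying in degrees $\le0$. The degree zero parts of $F$ and of $B\otimes_QF$ coincide. So the degree zero part of these Tor groups is $M_0$ for $i=0$, and vanishes for $i>0$.

Let $\bar P$ be a bounded graded projective resolution of $M$ over $\bar A$. The degree zero part of $\bar X\otimes_{\bar A}\bar P$ is a bounded complex of projective $\bar B$-modules. By the preceding paragraph, it resolves $M_0$.
\end{proof}

The points supplied by Theorem \ref{top} will be converted into points of $\sV(M)$ by means of the next lemma.

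\begin{lem}\label{limit}
Let $C\subseteq G$ be a closed connected subgroup, and let $\Sigma\subseteq\g\times k$ be a closed cone, stable under the action of $C$ on the first factor. Let $h\in\g$ be semisimple, and let $V$ be a non-empty closed set of nilpotent elements commuting with $h$. If $(h+V)\times\{1\}\subseteq\Sigma$, then
\[
\dim\{x\in\g:(x,0)\in\Sigma\}\ \ge\ \dim C\cdot h+\dim V .
\]
\end{lem}

\begin{proof}
We may take $V$ irreducible. Let $Y$ be the image of the map $C\times V\to\g$, $(c,n)\mapsto\Ad(c)(h+n)$. By uniqueness of the Jordan decomposition, a point of $Y$ determines $\Ad(c)h$, and together with $c$ it determines $n$. Hence $\dim Y\ge\dim C\cdot h+\dim V$. The closure of $k^\times\cdot(Y\times\{1\})$ is an irreducible cone in $\Sigma$ of dimension $\dim Y+1$. It meets the hyperplane $\g\times\{0\}$ in dimension at least $\dim Y$.
\end{proof}

\section{Support varieties for non-restricted quantum modules}\label{sec:quantum}

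Let $\ell>1$ be odd, and prime to $3$ in type $G_2$. Let $U$ be the simply connected De Concini--Kac algebra at $\zeta$. It is generated by $E_\alpha,F_\alpha$ for $\alpha\in\Pi$, and by $K_\mu$ for $\mu$ in the weight lattice. The $\ell$-th powers of the root vectors $E_\beta,F_\beta$ and of the $K_\mu$ generate a central Hopf subalgebra $Z_0$, over which $U$ is free of finite rank. Let $Z_1$ be the specialization of the center of the generic quantum group, and put $Z=Z_0Z_1$. For $I\subseteq\Pi$, let $U_I$ be generated by all the $K_\mu$ and by the $E_\alpha,F_\alpha$ with $\alpha\in I$. We use the following results of De Concini, Kac and Procesi \cite{DK,DKP,DP}.

\begin{enumerate}
\item[(Q1)] Each $U_I$, including $U=U_\Pi$, has a filtration whose associated graded algebra is a twisted polynomial ring in the root vectors over the Laurent polynomial ring of the $K_\mu$. Consequently $U_I$ is admissible and is a maximal order, so its center is normal.
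\item[(Q2)] $\Spec Z_0$ is the group $G^*$ of pairs $(b_-,b_+)\in B^-\times B^+$ whose $T$-components are mutually inverse. The map $\pi(b_-,b_+)=b_-^{-1}b_+$ is a finite \'etale covering of the big cell $B^-B^+$. It is equivariant for the torus action defined by the root lattice grading and the conjugation action on $G$.
\item[(Q3)] There is an identification $Z_1=\C[T]^W$ under which $\pi^*\psi$, for $\psi\in\C[G]^G$, lies in $Z_1$ and equals the function $t\mapsto\psi(t^\ell)$.
\item[(Q4)] For each $x\in\g$ there is a derivation of $U$ which kills $Z_1$ and acts on $Z_0$ as the pull-back under $\pi$ of the vector field of conjugation by $x$.
\end{enumerate}
For a Chevalley generator $x$, the derivation in (Q4) is a derivation of the quantum coadjoint action multiplied by a unit of $Z_0$. The general case follows by taking brackets.

Let $M$ be an irreducible $U$-module. Then $Z_0$ acts on $M$ through a point $\chi\in G^*$, and we say that $M$ \emph{lies over} $g=\pi(\chi)$. The algebra $Z_1$ acts through a $W$-orbit in $T$, the \emph{Harish-Chandra parameter} of $M$. The parameter is \emph{regular} if this orbit is free. We identify $\fm/\fm^2$ with $\g$ by $d(\pi^*F)\mapsto\nabla F(g)$, so that $\sV(M)\subseteq\g$.

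\begin{lem}\label{transport}
Let $M$ be an irreducible module lying over $g$.
\begin{enumerate}
\item[(a)] For $z\in Z_1\cap\fn$, the closed cone $\{(x,a)\in\g\times\C:x-a\,dz\in\Sigma_Z(M)\}$ is stable under $C_g$.
\item[(b)] Let $g'\in B^-B^+$ be conjugate to $g$. There are an element $c\in G$ with $g'=cgc^{-1}$ and an irreducible module $M'$ over $g'$, with the same parameter as $M$, such that $\sV(M')=\Ad(c)\sV(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $U$ as a holomorphic bundle of algebras on $G^*$. A derivation as in (Q4) defines a linear differential equation along each integral curve of its vector field. Solving this equation gives an isomorphism between the germs of $U$ at the two ends of the curve, and hence between the completions. The isomorphism fixes $Z_1$ and covers conjugation by an element $c\in G$, so it acts on gradients by $\Ad(c)$. By Lemma \ref{sigma}, it carries the cones attached to $M$ to those attached to the transported module.

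If $x\in\g_g$, then the vector field vanishes at $\chi$. We obtain a one-parameter group of automorphisms of $U/\fm U$, which must fix each of the finitely many isomorphism classes of irreducible modules. This proves (a).

Let $\mathcal O$ be the conjugacy class of $g$. The sets of points of $\pi^{-1}(\mathcal O)$ that can be joined to one another by chains of integral curves are open, so they are the connected components. Each component maps onto the connected manifold $\mathcal O\cap B^-B^+$. This proves (b).
\end{proof}

\begin{prop}\label{upper}
If $M$ is irreducible and lies over $g$, then $\sV(M)\subseteq\sN\cap\g_g$.
\end{prop}

\begin{proof}
The tangent space at $g$ to its conjugacy class is $(1-\Ad g^{-1})\g=\g_g^\perp$. So (Q4) and the last assertion of Lemma \ref{sigma} give $\sV(M)\subseteq\g_g$.

Consider next the trivial module. By Lemma \ref{transport}, $\sV(\C)$ is $G$-stable. If it were not contained in $\sN$, it would contain a non-zero element of $\fh$. Such an element is $df$ for a non-zero linear combination $f$ of the elements $K_{\varpi_\alpha}^\ell-1$. Let $\bar U$ be the quotient of $U$ by all these elements. Its associated graded algebra is a skew group algebra of a finite group over a twisted polynomial ring, so $\bar U$ has finite global dimension. It also has a finite Koszul resolution over $U/fU$. Thus $\pd_{U/fU}\C<\infty$, a contradiction. Hence $\sV(\C)\subseteq\sN$.

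Finally, write $\chi=(b_-,b_+)$, and let $0\ne f=\pi^*F\in\fm$. Put $f'=(1\otimes\chi)\Delta f$. Then $f'=\pi^*F'$, where $F'(y)=F(b_-^{-1}yb_+)$, so
\[
\nabla F'(1)=\Ad(b_+)\nabla F(g).
\]
The $U$-module $U\otimes M$ is free, and $f$ acts on it as $f'\otimes1$. Tensoring with $M$ therefore turns a projective resolution of $\C$ over $U/f'U$ into a projective resolution of $M$ over $U/fU$. It follows that $\Ad(b_+)\sV(M)\subseteq\sV(\C)\subseteq\sN$.
\end{proof}

Now suppose that $M$ lies over an element $g$ of $L=L_I$, and put $\fl=\Lie L$. Grade $U$ by setting $\deg E_\alpha=1=-\deg F_\alpha$ for $\alpha\notin I$, with the other generators in degree zero. Let $Q$ be generated by $B=U_I$ and all the $F_\alpha$. Choose root vectors from a reduced expression for the longest element of $W$ that begins with one for the longest element of $W_I$. Conditions (a) and (b) of Section \ref{sec:HC} then follow from (Q1) and the PBW theorem.

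The grading defines an action of $\C^\times$ on $G^*$. Its fixed locus is $\Spec Z_{0,I}$, where $Z_{0,I}\subseteq Z(B)$ is generated by the degree zero generators of $Z_0$. By (Q2), $\pi$ restricts to an \'etale map $\pi_L:\Spec Z_{0,I}\to L$. A monomial of degree zero in the generators of $Z_0$ is fixed by $\gamma$ if it lies in $Z_{0,I}$, and is killed otherwise. Therefore
\begin{equation}\label{restrict}
\gamma(\pi^*F)=\pi_L^*(F|_L)\qquad\text{for $F\in\C[G]$ of degree zero.}
\end{equation}

The group $\C^\times$ preserves the finite set $\pi^{-1}(g)$, so it fixes $\chi$. Thus $U/\fm U$ is a finite-dimensional graded algebra, and its irreducible module $M$ admits a grading. The top piece $M_0$ is an irreducible $B$-module, with support variety $\sV(M_0)=\Sigma_{Z_{0,I}}(M_0)\subseteq\fl$. Let $R$ be the completion of $Z(B)$ at $\fn_B$. Since $Z(B)$ is a normal affine domain, $R$ is a domain.

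\begin{lem}\label{branch}
Assume that $M$ has regular parameter. There is a point $t\in T(R)$ such that
\[
\gamma(z)=z(t)\quad(z\in Z_1),\qquad \pi_L^*\varphi=\varphi(t^\ell)\quad(\varphi\in\C[L]^L).
\]
Moreover, for each $\varphi\in\C[L]^L$ there is $z\in Z_1$ with $\gamma(z)\equiv\pi_L^*\varphi\pmod{\fn_B^2}$.
\end{lem}

\begin{proof}
The homomorphism $\gamma:Z_1\to R$ is an $R$-point of $T/W$ whose closed point is the parameter of $M$. The map $T\to T/W$ is \'etale over that point, so $\gamma$ lifts to some $t\in T(R)$.

We have $\C[L]^L=\C[T]^{W_I}$, so $\pi_L^*$ defines an $R$-point of $T/W_I$. By (Q3) and \eqref{restrict}, it has the same image in $T/W$ as $t^\ell$. Passing to an algebraic closure of the fraction field of $R$, we see that it is the image of $w(t^\ell)$ for some $w\in W$. Replace $t$ by $w(t)$.

For the last claim, let $t_0\in T$ be the closed point of $t$. Since $T\to T/W$ is \'etale at $t_0$, some $z\in\C[T]^W$ agrees to first order at $t_0$ with the function $s\mapsto\varphi(s^\ell)$. Now evaluate at $t$.
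\end{proof}

\begin{thm}\label{induction}
Let $M$ be an irreducible $U$-module with regular parameter, lying over $g\in L_I$. Then $\sV(M_0)\subseteq\sV(M)$, and
\[
\dim\sV(M)\ \ge\ \dim\g_g-\dim\fl_g+\dim\sV(M_0).
\]
If $\sV(M_0)\supseteq\sN\cap\fl_g$, then $\sV(M)=\sN\cap\g_g$.
\end{thm}

\begin{proof}
Let $\varphi$ be the character $\sum_{\alpha\notin I}\varpi_\alpha$ of $L$. Its gradient $h=\nabla\varphi(g)$ is a semisimple element with centralizer $\fl$. By Lemma \ref{branch}, there is $z\in Z_1\cap\fn$ with
\[
\gamma(z)\equiv\pi_L^*\varphi-\varphi(g)\pmod{\fn_B^2}.
\]
Let $\Sigma\subseteq\g\times\C$ be the cone attached to $z$ in Lemma \ref{transport}(a). Its intersection with $\g\times\{0\}$ is $\sV(M)$.

Let $n\in\sV(M_0)$ and $a\in\C$. Since $ah+n\in\fl$ has degree zero, there is a function $F\in\C[G]$ of degree zero with $F(g)=0$ and $\nabla F(g)=ah+n$. Put $f=\pi^*F-az$. By \eqref{restrict} and the choice of $z$, the differential $d\gamma(f)$ is the image of $n$ in $\fn_B/\fn_B^2$. It therefore lies in $\Sigma_{Z(B)}(M_0)$, and Theorem \ref{top} gives $(ah+n,a)\in\Sigma$.

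Taking $a=0$ shows that $\sV(M_0)\subseteq\sV(M)$. By Proposition \ref{upper}, $\sV(M_0)$ then consists of nilpotent elements, and these commute with $h$. Taking $a=1$, we can apply Lemma \ref{limit} with $C=C_g$. This gives the inequality, because $\dim C_g\cdot h=\dim\g_g-\dim\fl_g$.

A maximal torus of $C_g$ containing the connected center of $L$ lies in $L$. So the centralizers of $g$ in $G$ and in $L$ have the same rank. If $\sV(M_0)\supseteq\sN\cap\fl_g$, then \eqref{nilcone} and the inequality give $\dim\sV(M)\ge\dim(\sN\cap\g_g)$. As $\sN\cap\g_g$ is irreducible, Proposition \ref{upper} forces equality of the two varieties.
\end{proof}

It remains to treat the top piece when $g$ is regular in $L$.

\begin{thm}\label{main}
Let $M$ be an irreducible $U$-module with regular Harish-Chandra parameter, lying over an element $g$ of Levi type. Then
\[
\sV(M)=\sN\cap\g_g .
\]
In particular, $M$ has complexity $\dim C_g-\rk C_g$.
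\end{thm}

\begin{proof}
By Lemma \ref{transport}(b), we may assume that $g$ is regular in $L=L_I$ and lies in $B^+\cap L$. Let $s\in T$ be its $T$-component. By Theorem \ref{induction}, it suffices to show that each nilpotent $x\in\fl_g$ lies in $\sV(M_0)$.

The derived group of $L$ is simply connected. So, by Steinberg's criterion \cite[Theorem 8.1]{St}, the differentials of the invariant functions at the regular element $g$ span a space of dimension $\rk L$. Their gradients lie in $\fl_g$, which has the same dimension. Hence $x=\nabla\varphi(g)$ for some $\varphi\in\C[L]^L$ with $\varphi(g)=0$.

The restriction of $\varphi$ to $B^+\cap L$ factors through $T$. Thus $x$ lies in $\Lie(B^+\cap L)$, and its $\fh$-component is the gradient of $\varphi|_T$ at $s$. This component is zero, because $x$ is nilpotent. So $\varphi|_T$ vanishes to second order at every point of $W_I\cdot s$.

Let $t$ be as in Lemma \ref{branch}. The closed point of $t^\ell$ lies in $W_I\cdot s$, whence
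\[
\pi_L^*\varphi=\varphi(t^\ell)\in\fn_B^2R.
\]
This says that $x$ maps to zero in $\fn_B/\fn_B^2$. Since $0\in\Sigma_{Z(B)}(M_0)$, we conclude that $x\in\sV(M_0)$.
\end{proof}

Every element of $SL_n$ is regular in the Levi subgroup defined by its Jordan blocks. So in type $A$ the theorem applies to all irreducible modules with regular parameter. If the Jordan blocks of $g$ with eigenvalue $a$ form a partition with transpose $(m_{a,1},m_{a,2},\dots)$, the complexity is
\[
\sum_a\Big(\sum_j m_{a,j}^2-m_{a,1}\Big).
\]

\section{Results for modular Lie algebras}\label{sec:modular}

Now let $k$ have odd, very good characteristic $p$, and let $U=U(\g)$ be the universal enveloping algebra. Use $(\cdot,\cdot)$ to identify $\g^*$ with $\g$, and $S(\g)$ with $k[\g]$. The map $x\mapsto x^p-x^{[p]}$ extends to a $p$-semilinear $G$-equivariant ring isomorphism $\xi$ from $k[\g]$ onto a central subalgebra $Z_0$ of $U$. Put $Z_1=U^G$. The following facts are standard.

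\begin{enumerate}
\item[(M1)] The enveloping algebra of a finite-dimensional Lie algebra $\ne0$ over $k$ is admissible, and its center is normal \cite{Z}.
\item[(M2)] The Harish-Chandra map, shifted by $\rho$, identifies $Z_1$ with $S(\fh)^W$ \cite[\S9]{Jan1}. It sends $\xi(\psi)$ to $\xi(\psi|_\fh)$ for $\psi\in k[\g]^G$.
\item[(M3)] For $L=L_I$, restriction identifies $k[\fl]^L$ with $k[\fh]^{W_I}$. The gradients of these invariants at a regular nilpotent element $e\in\fl$ span $\fl_e$ \cite[\S7]{Jan2}.
\end{enumerate}

Let $M\ne0$ be a finite-dimensional module with $p$-character $\chi$. It is killed by the elements
\[
f_x=x^p-x^{[p]}-\chi(x)^p,\qquad x\in\g.
\]
The map $x\mapsto df_x$ is a $p$-semilinear bijection $\g\to\fm/\fm^2$, and hence a homeomorphism. We use it to regard $\sV(M)$ as a closed cone in $\g$. The next lemma confirms that this is the variety studied in \cite{FP,Pr1,NPV,DNP}.

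\begin{lem}\label{rank}
A non-zero element $x\in\g$ lies in $\sV(M)$ if and only if $x^{[p]}=0$ and $M$ is not free over $k[x]/(x-\chi(x))^p$.
\end{lem}

\begin{proof}
Let $\fs$ be the abelian restricted subalgebra generated by $x$, and put $E=U(\fs)/(f_x)$. Then $U/f_xU$ is free over $E$. The relative Chevalley--Eilenberg complex resolves $M$ by the modules induced from the $E$-modules $\Lambda^i(\g/\fs)\otimes M$.

If $x^{[p]}\ne0$, the differential of $f_x\in S(\fs)$ vanishes nowhere. Then $E$ is regular, and $\pd_{U/f_xU}M<\infty$. If $x^{[p]}=0$, then $E=k[x]/(x-\chi(x))^p$. When $M$ is free over $E$, so are the modules $\Lambda^i(\g/\fs)\otimes M$, and again the projective dimension is finite. Conversely, finite projective dimension over $U/f_xU$ implies finite projective dimension over $E$, and hence freeness.
\end{proof}

As before, an irreducible module has \emph{regular parameter} if $Z_1$ acts on it through a free $W$-orbit. A nilpotent element $e$ has Levi type exactly when $(e,\cdot)$ is conjugate to a character in standard Levi form.

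\begin{thm}\label{modular}
Let $e\in\g$ be nilpotent of Levi type, and let $M$ be an irreducible $\g$-module with $p$-character $(e,\cdot)$ and regular parameter. Then $\sV(M)=\sN\cap\g_e$.
\end{thm}

\begin{proof}
The inclusion $\sV(M)\subseteq\sN\cap\g_e$ is Premet's theorem \cite{Pr1}. After conjugation, we may assume that $e$ is regular in $\fl=\Lie L_I$ and lies in $\Lie B^+$. Grade $U$ as in Section \ref{sec:quantum}. Let $Q$ be the enveloping algebra of the negative parabolic subalgebra, so that $B=U(\fl)$. Then $M$ can be graded, and $\gamma(\xi(F))=\xi(F|_\fl)$ for $F\in k[\g]$ of degree zero. Put $Z=Z_0Z_1$, and define $\fn_B$ and $R$ as before. By (M1), $R$ is a domain.

Since the parameter is regular, $\gamma:S(\fh)^W\to R$ extends to a homomorphism $t:S(\fh)\to R$. By (M2), the two semilinear homomorphisms $\varphi\mapsto\xi(\varphi)$ and $\varphi\mapsto t(\xi(\varphi|_\fh))$ from $k[\fl]^L=k[\fh]^{W_I}$ to $R$ agree on $k[\fh]^W$. As in Lemma \ref{branch}, we may replace $t$ by a $W$-conjugate so that
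\begin{equation}\label{modbranch}
\xi(\varphi)=t(\xi(\varphi|_\fh))\qquad\text{for all }\varphi\in k[\fl]^L.
\end{equation}
Also as there, every element of the image of $t$ is congruent modulo $\fn_B^2R$ to an element of $\gamma(Z_1)$.

Because $e$ is nilpotent, $\xi(\varphi)\in\fn_B$ for each invariant $\varphi$ without constant term. By \eqref{modbranch}, $t\circ\xi$ then maps the ideal of $0\in\fh$ into $\fn_BR$. Let $x\in\fl_e$ be nilpotent. By (M3), $x=\nabla\varphi(e)$ for an invariant $\varphi$ with $\varphi(e)=0$. Restricting $\varphi$ to the Borel subalgebra, as in Theorem \ref{main}, shows that $\varphi|_\fh$ has no constant or linear term. Hence $\xi(\varphi)\in\fn_B^2$. Since $\xi(\varphi)\equiv f_x$ modulo $\fn_B^2$, we obtain
\[
f_x\in\fn_B^2\qquad\text{for all }x\in\sN\cap\fl_e.
\]

As $p$ is very good, there is an element $h\in\fh$ with centralizer $\fl$. It defines an invariant linear function on $\fl$. By \eqref{modbranch}, there is $z\in Z_1\cap\fn$ with $\gamma(z)\equiv f_h\pmod{\fn_B^2}$. Consider the closed cone
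\[
\Sigma=\{(x,a)\in\g\times k: d(f_x-a^pz)\in\Sigma_Z(M)\}.
\]
It is stable under $C_e$, since this connected group fixes $z$ and the isomorphism class of $M$. For $x\in\sN\cap\fl_e$ we have $\gamma(f_{h+x}-z)\in\fn_B^2$, so $(h+x,1)\in\Sigma$ by Theorem \ref{top}. The centralizers of $e$ in $G$ and $L$ have the same rank, so Lemma \ref{limit} and \eqref{nilcone} give
\[
\dim\sV(M)\ge\dim\g_e-\dim\fl_e+\dim(\sN\cap\fl_e)=\dim(\sN\cap\g_e).
\]
The theorem follows from the irreducibility of $\sN\cap\g_e$.
\end{proof}

For $\chi=0$, neither irreducibility nor regularity is needed, and one central element suffices. Let $\Omega\in U^G$ be the Casimir element of $(\cdot,\cdot)$. For a weight $\lambda$, put $\Phi_\lambda=\{\alpha\in\Phi:\langle\lambda+\rho,\alpha^\vee\rangle\in p\Z\}$. Since $p$ is good, $\Phi_\lambda$ is $W$-conjugate to $\Phi_J$ for some $J\subseteq\Pi$.

\begin{thm}\label{casimir}
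Let $M$ be an indecomposable finite-dimensional rational $G$-module on which $\Omega$ is diagonalizable. Let $L(\lambda)$ be a composition factor of $M$, and let $\Phi_\lambda$ be $W$-conjugate to $\Phi_J$. Then
\[
\sV(M)=G\cdot\fu_J.
\]
\end{thm}

\begin{proof}
By the linkage principle, the conjugacy class of $\Phi_\lambda$ does not depend on the composition factor. Every composition factor has support in $G\cdot\fu_J$ by \cite[Proposition 7.4.1]{NPV}, so the same is true of $M$. This variety is irreducible of dimension $|\Phi|-|\Phi_J|$. It is therefore enough to bound $\dim\sV(M)$ from below.

The element $\Omega$ acts on $M$ by a scalar $c$. Put $Z=Z_0[\Omega]$. Grade $U$ and $M$ by a strictly dominant cocharacter that separates the weights of $M$. Then $B=S(\fh)$, and $M_0$ is a weight space, whose weight we may take to be $\lambda$.

As a function on $\fh^*$, $\gamma(\Omega)$ is $\mu\mapsto(\mu,\mu+2\rho)$. Its differential at $\lambda$ is the element $h'\in\fh$ corresponding to $2(\lambda+\rho)$. Choose $h\in\fh$ with $h^{[p]}=h'$. The function $f_h=h^p-h^{[p]}$ has differential $-h'$, so
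\[
d\gamma(f_h+\Omega-c)=0.
\]
By Theorem \ref{top}, the point $(h,1)$ belongs to the closed cone
\[
\{(x,a)\in\g\times k:d(f_x+a^p(\Omega-c))\in\Sigma_Z(M)\}.
\]
This cone is $G$-stable because $M$ is a $G$-module. For a root $\alpha$ we have $\alpha(h)^p=\alpha(h')$, which vanishes exactly when $\alpha\in\Phi_\lambda$. Lemma \ref{limit}, with $V=\{0\}$, now gives
\[
\dim\sV(M)\ge\dim G\cdot h=|\Phi|-|\Phi_J|. \qedhere
\]
\end{proof}

\begin{rem}\label{open}
(a) Theorem \ref{casimir} applies to every indecomposable subquotient of a Weyl module, since $\Omega$ acts on a Weyl module by a scalar. In particular, \cite[Theorem 4.1]{DNP} holds without the hypothesis on Lusztig's character formula.

(b) Two cases are not settled here. The first is that of a regular parameter over an element not of Levi type. Theorem \ref{induction} gives a lower bound in this case. It also reduces the equality $\sV(M)=\sN\cap\g_g$ to the same equality for a minimal Levi subgroup $L$ containing $g$. The method goes no further, because all semisimple elements of $\fl_g$ are then central in $\fl$.

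The second case is that of a singular parameter for non-restricted modules. Here the paper proves only the upper bound of Proposition \ref{upper}. The formula of Theorem \ref{main} cannot hold for all singular parameters, as the Steinberg module already shows.
\end{rem}

\begin{thebibliography}{AAAA}

\bibitem[\sf AB]{AB} L.\ Avramov, R.-O.\ Buchweitz, Support varieties and cohomology over complete intersections, {\em Invent.\ Math.} {\sf 142} (2000), 285--318.

\bibitem[\sf BK]{BK} W.\ Borho, H.\ Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, {\em Comment.\ Math.\ Helv.} {\sf 54} (1979), 61--104.

\bibitem[\sf CO]{CO} W.\ Casselman, M.S.\ Osborne, The $\mathfrak n$-cohomology of representations with an infinitesimal character, {\em Compositio Math.} {\sf 31} (1975), 219--227.

\bibitem[\sf Cou]{Cou} K.\ Coulembier, On naturality of cohomological support for small quantum groups, preprint (2026). arXiv:2611.10519

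\bibitem[\sf DK]{DK} C.\ De Concini, V.\ Kac, Representations of quantum groups at roots of $1$, {\em Progr.\ Math.} {\sf 92}, Birkh\"auser (1990), 471--506.

\bibitem[\sf DKP]{DKP} C.\ De Concini, V.\ Kac, C.\ Procesi, Quantum coadjoint action, {\em J.\ Amer.\ Math.\ Soc.} {\sf 5} (1992), 151--189.

\bibitem[\sf DNP]{DNP} C.\ Drupieski, D.\ Nakano, B.\ Parshall, Differentiating the Weyl generic dimension formula with applications to support varieties, {\em Adv.\ Math.} {\sf 229} (2012), 2656--2668.

\bibitem[\sf DP]{DP} C.\ De Concini, C.\ Procesi, Quantum groups, {\em Lecture Notes in Math.} {\sf 1565}, Springer (1993), 31--140.

\bibitem[\sf E]{E} D.\ Eisenbud, Homological algebra on a complete intersection, with an application to group representations, {\em Trans.\ Amer.\ Math.\ Soc.} {\sf 260} (1980), 35--64.

\bibitem[\sf FP]{FP} E.\ Friedlander, B.\ Parshall, Modular representation theory of Lie algebras, {\em Amer.\ J.\ Math.} {\sf 110} (1988), 1055--1093.

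\bibitem[\sf GK]{GK} V.\ Ginzburg, S.\ Kumar, Cohomology of quantum groups at roots of unity, {\em Duke Math.\ J.} {\sf 69} (1993), 179--198.

\bibitem[\sf Jan1]{Jan1} J.C.\ Jantzen, Representations of Lie algebras in prime characteristic, {\em Representation Theories and Algebraic Geometry}, Kluwer (1998), 185--235.

\bibitem[\sf Jan2]{Jan2} J.C.\ Jantzen, Nilpotent orbits in representation theory, {\em Progr.\ Math.} {\sf 228}, Birkh\"auser (2004), 1--211.

\bibitem[\sf NP]{NP} C.\ Negron, J.\ Pevtsova, Support for integrable Hopf algebras via noncommutative hypersurfaces, {\em Int.\ Math.\ Res.\ Not.} (2023), 1882--1958.

\bibitem[\sf NPV]{NPV} D.\ Nakano, B.\ Parshall, D.\ Vella, Support varieties for algebraic groups, {\em J.\ Reine Angew.\ Math.} {\sf 547} (2002), 15--49.

\bibitem[\sf Ost]{Ost} V.\ Ostrik, Support varieties for quantum groups, {\em Funct.\ Anal.\ Appl.} {\sf 32} (1998), 237--246.

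\bibitem[\sf Pr1]{Pr1} A.\ Premet, Support varieties of non-restricted modules over Lie algebras of reductive groups, {\em J.\ London Math.\ Soc.} {\sf 55} (1997), 236--250.

\bibitem[\sf Pr2]{Pr2} A.\ Premet, Complexity of Lie algebra representations and nilpotent elements of the stabilizers of linear forms, {\em Math.\ Z.} {\sf 228} (1998), 255--282.

\bibitem[\sf Sh]{Sh} J.\ Shamash, The Poincar\'e series of a local ring, {\em J.\ Algebra} {\sf 12} (1969), 453--470.

\bibitem[\sf St]{St} R.\ Steinberg, Regular elements of semisimple algebraic groups, {\em Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.} {\sf 25} (1965), 49--80.

\bibitem[\sf W]{W} G.\ Williamson, Schubert calculus and torsion explosion, {\em J.\ Amer.\ Math.\ Soc.} {\sf 30} (2017), 1023--1046.

\bibitem[\sf Z]{Z} H.\ Zassenhaus, The representations of Lie algebras of prime characteristic, {\em Proc.\ Glasgow Math.\ Assoc.} {\sf 2} (1954), 1--36.

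\end{thebibliography}
\end{document}
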